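\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}
\def\Qbar{\overline{\mathbb Q}}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\K{\mathbb K}
\def\Exc{\operatorname{Exc}}
\def\ord{\operatorname{ord}}

\title{Exceptional values of all the derivatives of an $E$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algorithm of Adamczewski and Rivoal lists the finitely many algebraic points at which a transcendental $E$-function $f$ takes an algebraic value. We treat at once all the derivatives, iterated primitives and fractional derivatives $f^{(s)}$, $s\in\Q$. We prove that $f^{(s)}(\alpha)$ is algebraic for only finitely many pairs $(s,\alpha)\in\Q\times\Qbar^*$, unless $f$ belongs to an explicit class related to Kummer's function, for which there are infinitely many such pairs. We also give an algorithm which determines all these pairs from $f$ and the two growth constants in the definition of an $E$-function.
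\end{abstract}

\maketitle

\section{Introduction}

We regard $\Qbar$ as a subfield of $\C$. A series $f(z)=\sum_{k\ge0}a_kz^k/k!\in\Qbar[[z]]$ is an \emph{$E$-function} when there are constants $C,D\ge1$ such that:
\begin{enumerate}
\item[(i)] $f$ satisfies a non-zero linear differential equation over $\Qbar(z)$;
\item[(ii)] the conjugates of $a_k$ have modulus at most $C^{k+1}$;
\item[(iii)] $a_0,\dots,a_k$ have a common denominator at most $D^{k+1}$.
\end{enumerate}
The $a_k$ then lie in a number field $\K$, and $f$ is either a polynomial or transcendental. By the Siegel--Shidlovskii theorem \cite{Sh}, a transcendental $E$-function is algebraic at only finitely many algebraic points. These points can be found \cite{AR}.

\begin{thm}[Adamczewski--Rivoal]\label{thm:AR}
There is an algorithm which decides whether a given $E$-function $f$ is transcendental and, if it is, lists the $\alpha\in\Qbar$ with $f(\alpha)\in\Qbar$ and the corresponding values.
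\end{thm}

Bostan, Rivoal and Salvy \cite{BRS} made this algorithm practical. Fischler and Rivoal \cite{FR} extended it to the algebraic relations between values of several $E$-functions; see \cite{AF} for a recent account of the subject. These algorithms handle finitely many functions at a time. They therefore do not settle the question for all the derivatives of one function, and differentiation does create new exceptional points. The Bessel function $J_0$ has no non-zero exceptional point, but Lorch and Muldoon \cite{LM} observed that $J_0^{(4)}(\pm\sqrt3)=0$. They also checked, one order at a time, that $J_\nu^{(n)}$ has no non-zero algebraic zero for $\nu\in\Q$ and $5\le n\le18$.

We deal with every $E$-function and with all rational orders together. For $s\in\Q$, with fractional part $\{s\}$, put
$$
f^{(s)}(z)=\Gamma(1-\{s\})\sum_{k\ge0}\frac{a_k}{\Gamma(k+1-s)}\,z^{k-s}.
$$
This is the usual derivative for $s\in\N=\{0,1,\dots\}$, and an iterated primitive for negative integers $s$. In general it is the Riemann--Liouville derivative, normalized so that $z^sf^{(s)}(z)$ is an $E$-function. We have $(f^{(s)})'=f^{(s+1)}$. The elements of
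$$
\Exc(f)=\{(s,\alpha)\in\Q\times\Qbar^*:\ f^{(s)}(\alpha)\in\Qbar\}
$$
will be called \emph{exceptional pairs}; the choice of $\alpha^{s}$ is immaterial. We say that a transcendental $E$-function is of \emph{Kummer type} if, for all large $k$,
\begin{equation}\label{eq:kummer}
a_k=\lambda^kR(k)\,\frac{\Gamma(k+b)}{\Gamma(k+b')},\qquad\text{with }\lambda\in\Qbar^*,\ R\in\C[X],\ b,b'\in\Q .
\end{equation}

\begin{thm}\label{thm:main}
Let $f$ be a transcendental $E$-function. If $f$ is not of Kummer type, then $\Exc(f)$ is finite. If $f$ is of Kummer type, then $\Exc(f)$ is infinite, except when $f$ is the sum of a polynomial and a function $\beta e^{\lambda z}$, in which case $\Exc(f)$ is empty.
\end{thm}

\begin{thm}\label{thm:algo}
There is an algorithm which, given a transcendental $E$-function $f$ and constants $C,D$ as above, decides whether $f$ is of Kummer type. If it is not, the algorithm lists all exceptional pairs $(s,\alpha)$ and the values $f^{(s)}(\alpha)$. If it is, the algorithm writes $\Exc(f)$ as the union of a finite list and finitely many explicit families, of the form described in \S\ref{sec:kummer}.
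\end{thm}

The constants $C,D$ are not part of the input of Theorem \ref{thm:AR}. We use them only to bound $s$ from above. Without them, the algorithm still determines all exceptional pairs with $s\le s_0$, for any prescribed $s_0$. The proof also gives information on functions of Kummer type.

\begin{cor}\label{cor}
Let $f$ be an $E$-function which is not of the form $p(z)+q(z)e^{\lambda z}$ with $p,q$ polynomials. For each $d$, only finitely many exceptional pairs satisfy $[\Q(\alpha):\Q]\le d$. Moreover, only finitely many of the $f^{(n)}$, $n\in\N$, have a non-zero algebraic zero.
\end{cor}

Our transcendence input is the same as that of \cite{AR}. Write $\partial=d/dz$ and
$$
\mathcal F=\bigoplus_{\lambda\in\Qbar,\ \mu\in\Q/\mathbb Z}e^{\lambda z}z^\mu\,\Qbar((1/z))[\log z].
$$

\begin{thm}[Andr\'e {\cite[Theorem 4.3]{An}}, Beukers {\cite[Theorem 1.3]{Be}}]\label{thm:AB}
\leavevmode
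\begin{enumerate}
\item[(a)] Every $E$-function is annihilated by a monic operator in $\Qbar[z,1/z][\partial]$ which is at worst regular singular at $0$ and has a basis of formal solutions in $\mathcal F$.
\item[(b)] Let a vector of $E$-functions satisfy a linear differential system over $\Qbar[z,1/z]$, and let $\alpha\in\Qbar^*$. Every $\Qbar$-linear relation between the values at $\alpha$ of its entries is the specialization of a $\Qbar[z]$-linear relation between these entries.
\end{enumerate}
\end{thm}

The proof has four steps. Step 1 describes the input and the infinite families. In Step 2 we pass to an equation of order one for the Laplace transform of $f$, an idea that goes back to B\'ezivin and Robba \cite{BR}. Up to finitely many pairs and an elementary case, this leaves the orders $s=\sigma+n$, with $n\in\N$ and $\sigma$ in a finite set. In Step 3 we show that $\alpha/n!^{1/n}$ then has bounded height, so that the degree of $\alpha$ grows at least linearly with $n$. The first statement is in the spirit of \cite{AMZ}, and the deduction uses ramification as in Coleman's treatment \cite{Co} of the truncated exponential series. In Step 4 we show that, outside the Kummer case, $f^{(\sigma+n)}$ has only $o(n)$ exceptional points. There we combine Stepanov's method \cite{St} with differential Galois theory. Since the conjugates of an exceptional point over $\K$ are exceptional, $n$ is bounded. We end with some remarks and three examples.

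\section{Step 1: Comments on Theorems \ref{thm:main} and \ref{thm:algo}}

\subsection{The input}
As in \cite[\S2]{AR}, the function $f$ is given by a differential operator which annihilates it and by enough Taylor coefficients to determine it. We may compute formal solutions of an operator at any point \cite[Chapter 3]{PS}, and the minimal inhomogeneous equation of a series given in this way \cite{AR,BRS}. A recurrence for $(a_k)$ yields one for the coefficients of $z^sf^{(s)}$. Hence Theorem \ref{thm:AR} provides the exceptional pairs, and the values, for any one order $s$.

\subsection{The infinite families}\label{sec:kummer}
Assume \eqref{eq:kummer} and let $s\in1-b+\N$. Then $R(k)\Gamma(k+b)/\Gamma(k+1-s)$ is a polynomial in $k$. We expand it in falling factorials and define a polynomial $T_s$ by
$$
R(k)\frac{\Gamma(k+b)}{\Gamma(k+1-s)}=\sum_jt_j\frac{\Gamma(k+b')}{\Gamma(k+b'-j)},\qquad T_s(X)=\sum_jt_jX^j .
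$$

\begin{lem}\label{lem:kummer}
For $s\in1-b+\N$ and $\alpha\in\Qbar^*$, the pair $(s,\alpha)$ is exceptional if and only if $T_s(\lambda\alpha)=0$. There are infinitely many such pairs, unless $a_k/\lambda^k$ is eventually constant.
\end{lem}

\begin{proof}
Let $\varphi$ be a non-zero constant multiple of $\sum_{k\ge0}X^k/\Gamma(k+b')$ with rational coefficients. It is a transcendental $E$-function, and $X\varphi'+(b'-1-X)\varphi$ is constant. By Theorem \ref{thm:AB}(b), its values on $\Qbar^*$ are transcendental. Comparing coefficients gives
$$
z^sf^{(s)}(z)=\kappa\,T_s(\lambda z)\varphi(\lambda z)+p(z),
$$
where $\kappa\ne0$, and the polynomials $\kappa T_s$ and $p$ have algebraic coefficients. This proves the first assertion. If $T_s$ is a monomial of degree $j$, then $a_{k+1}/a_k=\lambda(k+1-s)/(k+b'-j)$ for large $k$. Unless this ratio equals $\lambda$, this happens for at most one $s$.
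\end{proof}

These are the families of Theorem \ref{thm:algo}. When $a_k=\lambda^kR(k)$ for large $k$, we may take $b=b'=1-s$ for any $s\in\Q$, and we regard the resulting pairs as a single family indexed by $\Q$. It is then the whole of $\Exc(f)$, and it is empty if $R$ is constant. This proves the part of Theorem \ref{thm:main} which concerns functions of Kummer type.

\section{Step 2: Reducing to an equation of order one}

From now on $f$ is transcendental. Put $g(x)=\sum_{k\ge0}a_kx^{-k-1}$ and $\mathcal R=\Qbar[x,1/x]$. Let $\mathcal M\subset\Qbar((1/x))$ be the $\Qbar(x)$-vector space spanned by $1$, $g$ and the derivatives of $g$. Its elements converge for large $|x|$. We consider the equation
\begin{equation}\label{eq:main}
h'+\Big(\alpha+\frac sx\Big)h=g\qquad\text{in }\mathcal M/\mathcal R .
\end{equation}
If $h=\sum b_kx^{-k-1}$, it says that
\begin{equation}\label{eq:rec}
\alpha b_k-(k-s)b_{k-1}=a_k\qquad\text{for all large }k .
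\end{equation}
A solution of the associated homogeneous recurrence with at most exponential growth is eventually zero. Thus \emph{for every $(s,\alpha)\in\C^2$, the operator $d/dx+\alpha+s/x$ is injective on $(\mathcal M/\mathcal R)\otimes_{\Qbar}\C$}.

\begin{lem}\label{lem:crit}
For $(s,\alpha)\in\Q\times\Qbar^*$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(s,\alpha)$ is exceptional;
\item[(b)] $f^{(s)}-(\alpha-z)\mathcal Df^{(s)}\in z^{-s}\Qbar[z,1/z]$ for some $\mathcal D\in\Qbar[z,\partial]$;
\item[(c)] equation \eqref{eq:main} has a solution.
\end{enumerate}
In particular, $\Exc(f)$ is stable under $\operatorname{Gal}(\Qbar/\K)$.
\end{lem}

\begin{proof}
Assume (a) and put $F=z^sf^{(s)}$. By Theorem \ref{thm:AB}(a), a vector $(1,F,F',\dots,F^{(j)})$ satisfies a system over $\Qbar[z,1/z]$. Lifting the relation between $1$ and $F(\alpha)$ gives $F-(\alpha-z)\mathcal D_0F\in\Qbar[z]$ with $\mathcal D_0\in\Qbar[z,\partial]$. Multiply by $z^{N-s}$, where $N$ is so large that $z^{N-s}\mathcal D_0z^s\in\Qbar[z,\partial]$. Since $z^N\equiv\alpha^N$ modulo $\alpha-z$, we obtain (b).

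Modulo finite sums, identify $\sum u_kz^{k-s}/\Gamma(k+1-s)$ with $\sum u_kx^{-k-1}$. Then $\partial$ corresponds to $x$, and $\alpha-z$ corresponds to $d/dx+\alpha+s/x$. So (b) implies (c).

Finally, \eqref{eq:rec} can be written
$$
\frac{a_k\alpha^k}{\Gamma(k+1-s)}=\frac{b_k\alpha^{k+1}}{\Gamma(k+1-s)}-\frac{b_{k-1}\alpha^k}{\Gamma(k-s)}.
$$
The series $f^{(s)}(\alpha)$ therefore telescopes, and (c) implies (a). The last assertion follows by conjugating the coefficients of $h$.
\end{proof}

\subsection{The case where $g$ is rational}\label{sec:rat}
Here \eqref{eq:main} is a condition on principal parts at the points of $\C^*$. It is solvable if and only if $x^se^{\alpha x}g(x)$ has zero residue at each pole $\lambda\neq0$ of $g$, that is,
$$
Q_\lambda(s,\alpha):=\operatorname{Res}_{u=0}\,(1+u/\lambda)^se^{\alpha u}g(\lambda+u)=0 .
$$
If the pole has order $j$, the homogeneous part of highest degree of the polynomial $Q_\lambda$ is a non-zero multiple of $(\alpha+s/\lambda)^{j-1}$. So the $Q_\lambda$ are pairwise coprime. If there are at least two such poles, $\Exc(f)$ is finite and is found by elimination. Otherwise there is exactly one, $a_k=\lambda^kR(k)$ for large $k$, and \S\ref{sec:kummer} applies. Theorems \ref{thm:main} and \ref{thm:algo} thus hold when $g$ is rational.

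\subsection{The general case}
Assume now that $\dim\mathcal M=m+1\ge2$. Put $\theta=x\,d/dx$ and $Y=(g,\theta g,\dots,\theta^{m-1}g)^T$. Each element of $\mathcal M$ is uniquely $P_0+PY$, with $P_0\in\Qbar(x)$ and a row vector $P\in\Qbar(x)^m$. We call $P$ its \emph{vector part}. We have
$$
\theta Y=AY+B,
$$
where $A$ is a companion matrix and $B$ is a column vector, both over $\K(x)$. Let $\Sigma$ be the set of poles of $A$ and $B$ in $\C^*$.

The series $g$ is a $G$-function of $1/x$. By the theorem of Andr\'e, Chudnovsky and Katz \cite[\S3]{An}, its minimal equation is Fuchsian with rational exponents. The same is then true of the differential modules $\mathcal M$ and $\mathcal M/\Qbar(x)$. By Fuchs' criterion, $A$ is holomorphic at $0$ and $\infty$, and $A(0)$ and $A(\infty)$ have rational eigenvalues. Let $\mathfrak S$ be the set of eigenvalues of $-A(0)$.

For $h=P_0+PY$, equation \eqref{eq:main} reads
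\begin{equation}\label{eq:vec}
\theta P+P(A+s+\alpha x)=(x,0,\dots,0),\qquad \theta P_0+(s+\alpha x)P_0+PB\in\mathcal R .
\end{equation}
Let $\mathcal Y$ be a fundamental matrix, near $\xi\in\C^*$, of the system satisfied by $\binom1Y$. Then
$$
\big(x^se^{\alpha x}(P_0,P)\mathcal Y\big)'=x^se^{\alpha x}(r,1,0,\dots,0)\mathcal Y,\qquad r\in\mathcal R .
$$
The matrices $\mathcal Y^{\pm1}$ are holomorphic at $\xi$ if $\xi\notin\Sigma$, and have moderate growth if $\xi\in\Sigma$. Integrating, we find a computable integer $e$, independent of $(s,\alpha)$, such that $\Delta P_0$ and $\Delta P$ have no pole in $\C^*$, where $\Delta=\prod_{\xi\in\Sigma}(x-\xi)^e$.

Let $\mathcal W_N\subset\mathcal M/\mathcal R$ be the finite-dimensional space of classes which have this property and whose vector part is holomorphic at $0$ and $O(x^N)$ at $\infty$.

Let $(s,\alpha)$ be exceptional. Since $\alpha\ne0$, the first equation in \eqref{eq:vec} shows that $P$ is bounded at $\infty$. If $P$ has a pole of order $n\ge1$ at $0$, the same equation shows that $s-n\in\mathfrak S$. There are therefore two kinds of exceptional pairs.
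\begin{itemize}
\item \emph{First kind:} $h\in\mathcal W_0$.
\item \emph{Second kind:} $s=\sigma+n$ with $\sigma\in\mathfrak S$ and $n\ge1$, we have $x^nh\in\mathcal W_n$, and the vector part of $x^nh$ does not vanish at $0$.
\end{itemize}

\begin{prop}\label{prop:first}
The pairs of the first kind form a finite computable set.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the affine variety of solutions $(s,\alpha,h)\in\C^2\times(\mathcal W_0\otimes\C)$ of \eqref{eq:main}. It suffices to prove that $\mathcal X$ is finite, since it is then found by elimination. By injectivity and compactness, $h$ stays bounded on $\mathcal X$ when $(s,\alpha)$ does. Multiplication by $s+\alpha x$ is injective on vector parts for $(s,\alpha)\ne(0,0)$. By homogeneity, it multiplies norms by at least a positive constant times $|s|+|\alpha|$. So \eqref{eq:vec} shows that $P\to0$ when $|s|+|\alpha|\to\infty$ on $\mathcal X$.

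On an irreducible curve in $\mathcal X$, the pair $(s,\alpha)$ would thus be unbounded, while $P$ would be bounded, hence constant, hence zero. This contradicts \eqref{eq:vec}.
\end{proof}

\section{Step 3: Bounding the degree of $\alpha$ from below}

\begin{prop}\label{prop:degree}
There is a constant $c_0>0$, computable from $f$, $C$ and $D$, such that every pair $(\sigma+n,\alpha)$ of the second kind satisfies $[\Q(\alpha):\Q]\ge c_0n$.
\end{prop}

We fix such a pair and may assume that $n$ is large. Put $\nabla=d/dx+\sigma/x$ and $H=x^nh$. In this section $P_0$ and $P$ denote the coordinates of $H$. Thus
\begin{equation}\label{eq:H}
\nabla H+\alpha H=x^ng,\qquad H\in\mathcal W_n,\qquad P(0)\ne0 .
\end{equation}

\subsection{Norms}
We work in a number field $\mathbb L$ containing $\K$, $\Sigma$, $\alpha$ and the coefficients of $H$. At each place $v$, the absolute value $|\cdot|$ extends the usual one on $\Q$, and $w_v=[\mathbb L_v:\Q_v]/[\mathbb L:\Q]$. For quantities depending on $v$, the notation $X\ll X'$ means that
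$$
X\le c_vX'\ \text{ at each place }v\text{ considered},\qquad c_v\ge1,\qquad\sum_vw_v\log c_v=O(n).
$$
All constants in $O(\cdot)$ are computable and independent of $n$ and $\alpha$. The $c_v$ do not depend on auxiliary indices of size $O(n)$. We write $\asymp$ when $\ll$ holds in both directions. Put
$$
\tau=\alpha^n/n!,\qquad t=|\tau| .
$$
The formulas of Legendre and Stirling, with Chebyshev's bound for the number of primes, give
\begin{equation}\label{eq:fact}
|k|\asymp1,\qquad|k!|\asymp|n!|^{k/n},\qquad|\alpha^k/k!|\asymp t^{k/n}\qquad(1\le k=O(n)).
\end{equation}

The classes in $\mathcal M/\mathcal R$ whose coordinates have no pole in $\C^*\setminus\Sigma$ have the basis
$$
x^j\theta^ig\ \ (j\in\mathbb Z),\qquad(x-\xi)^{-j}\theta^ig,\quad(x-\xi)^{-j}\ \ (j\ge1),
$$
where $0\le i<m$ and $\xi\in\Sigma$. We only meet elements $U$ which involve indices $j=O(n)$. Let $\|U\|$ be the largest absolute value of a coordinate of $U$ in this basis, and put $\|P\|=\|PY\|$. Partial fraction expansions introduce only binomial coefficients and powers of the numbers $\xi$ and $\xi-\xi'$. Hence, for $k=O(n)$, we have $\|x^{\pm k}U\|\ll\|U\|$ and $\|(x-\xi)^{-k}PY\|\ll\|P\|$. For the same reason the Laurent coefficients of index $O(n)$ of a vector part, at $0$, at $\infty$ or at a point of $\Sigma$, are $\ll$ its norm. Also $\|P\|\asymp\|\Delta P\|$.

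The constants $C$ and $D$ enter through the estimate
\begin{equation}\label{eq:gal}
\|\nabla^kU/k!\|\ll\|U\|\qquad(k=O(n)),
\end{equation}
which we now justify. Let $G_k$ be the matrix over $\K(x)$ which expresses the $k$-th derivative of $\binom1Y$ in terms of $\binom1Y$. At a place $v$ above a prime $p$, use the Gauss norm and put $R_v=\min(1,\liminf|G_k/k!|^{-1/k})$. These radii are unchanged under $x\mapsto1/x$. The entries of $\binom1Y$ are linearly independent $G$-functions, of size at most $\log(CD)$. The Chudnovskys' theorem \cite[Theorem VIII.1.5]{DGS} bounds the size of the system explicitly in terms of this quantity and of $G_1$. That size is at least $\sum_{v\nmid\infty}w_v\log(1/R_v)$ by \cite[Theorem VII.2.1]{DGS}. The Dwork--Robba theorem \cite[\S IV.3]{DGS} gives
$$
|G_k/k!|\le R_v^{-k}\,p^{m\lfloor\log k/\log p\rfloor}\max_{0\le i\le m}|G_i| .
$$
Consequently, if $q$ is the denominator of $G_1$, the polynomial matrix $q^kG_k/k!$ has degree $O(k)$ and coefficients $\ll1$ at the finite places. The same bound holds at the infinite places, by induction from $G_{k+1}=G_k'+G_kG_1$. Since $|\binom\sigma k|\ll1$, Leibniz' formula proves \eqref{eq:gal}.

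\begin{lem}\label{lem:coerc}
For $U\in\mathcal W_{2n}$ defined over $\mathbb L$, we have $\|U\|\ll\|\nabla U\|$.
\end{lem}

\begin{proof}
Let $\mu_1,\dots,\mu_m\in\Q$ be the eigenvalues of $A(\infty)+\sigma$, with multiplicity. Fix $j_0\ge1$ with all $j_0+\mu_i>0$, and write
$$
Q(X)=\prod_{i=1}^m\prod_{j=j_0}^{2n}\Big(1-\frac X{j+\mu_i}\Big)=1+\sum_{k\ge1}q_k\binom Xk .
$$
For an integer $0\le l\le\deg Q$, the number $Q(l)$ is the product of the $m$ quotients $\prod_j(j+\mu_i-l)/\prod_j(j+\mu_i)$. Each has modulus at most $e^{O(n)}$. Counting the multiples of each prime power in the two progressions shows that its denominator divides $\operatorname{lcm}(1,2,\dots,O(n))$. Hence $|Q(l)|\ll1$, and so $|q_k|\ll1$ by taking finite differences.

The operator $x\nabla$ acts on vector parts by $P\mapsto\theta P+P(A+\sigma)$. By the Cayley--Hamilton theorem, the vector part of $Q(x\nabla)U$ is $O(x^{j_0-1})$ at $\infty$. Since $\binom{x\nabla}k=x^k\nabla^k/k!$, we have
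$$
U-Q(x\nabla)U=-\sum_{k\ge1}\frac{q_k}k\,x^k\frac{\nabla^{k-1}}{(k-1)!}(\nabla U).
$$
Let $U_1$ be the sum of the terms $x^j\theta^ig$ of $U$ with $j\ge j_0$. By \eqref{eq:gal}, $\|U_1\|\ll\|\nabla U\|$. The difference $U-U_1$ lies in the fixed space $\mathcal W_{j_0}$, on which $\nabla$ is injective. Hence $\|U-U_1\|\ll\|\nabla U-\nabla U_1\|\ll\|\nabla U\|$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:degree}}
Iterating \eqref{eq:H} gives, for every $K\ge1$,
\begin{equation}\label{eq:iter}
H=-\sum_{k<K}(-\alpha)^{-k-1}\nabla^k(x^ng)+(-\alpha)^{-K}\nabla^KH .
\end{equation}
On vector parts, $\nabla$ acts by $P\mapsto P'+P(A+\sigma)/x$. It lowers the degree at $\infty$ by at least one, and lowers the order at $0$ by at most one.

Take first $K=n$. The vector part of the sum in \eqref{eq:iter} vanishes at $0$. Comparing constant terms at $0$ and using \eqref{eq:gal}, we get
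\begin{equation}\label{eq:zero}
t\,|P(0)|\ll\|P\| .
\end{equation}
Take next $K=2n$. The vector part of the last term is $O(x^{-n})$ at $\infty$. As $n>\deg\Delta$, it does not contribute to the polynomial $\Delta P$. By \eqref{eq:gal} and \eqref{eq:fact},
\begin{equation}\label{eq:large}
\|P\|\ll\max_{k<2n}|k!/\alpha^{k+1}|\ll\max(1,1/t)^2 .
\end{equation}

This is too weak where $t$ is small, so consider the places with $t\le1$. There $|\alpha|\ll1$. The relation $\theta P_0+(\sigma+\alpha x)P_0+PB\in\mathcal R$ determines the principal part of $P_0$ at each $\xi\in\Sigma$ in at most $e$ steps, starting from the highest pole. Hence $\|H\|\ll\|P\|$. The polynomial $\varepsilon(x)=\sum_{k<n}(\alpha x)^k/k!$ has coefficients $\ll1$, and \eqref{eq:H} gives
$$
\nabla(\varepsilon H)=\varepsilon x^ng-n\tau x^{n-1}H .
$$
Since $\varepsilon(0)=1$, Gauss' lemma and Gelfond's inequality, applied to the product $\varepsilon\cdot\Delta P$, give $\|P\|\ll\|\varepsilon H\|$. By Lemma \ref{lem:coerc}, there are therefore $c_v\ge1$ with $\sum w_v\log c_v=O(n)$ such that
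$$
\|P\|\le c_v\max(1,t\|P\|)\qquad\text{whenever }t\le1 .
$$
If $t<1/c_v$, this gives $\|P\|\le c_v$. If $t\ge1/c_v$, we use \eqref{eq:large}. Thus $\|P\|\ll1$ at all places, and \eqref{eq:zero} yields $|P(0)|\ll\min(1,1/t)$. The product formula for a non-zero coordinate of $P(0)$, and then for $\tau$, gives
\begin{equation}\label{eq:height}
\sum_vw_v|\log t|=2\sum_vw_v\log\max(1,t)=O(n).
\end{equation}

Let $d=[\Q(\alpha):\Q]$, and let $v$ lie above a prime $p>2d$, with $\ord_vp=1$. Either $\ord_v\alpha=0$, or $|\ord_v\alpha|\ge1/d\ge2/(p-1)$. As $0\le\ord_v n!\le n/(p-1)$, in both cases $|\ord_v\tau|\ge\ord_vn!\ge\lfloor n/p\rfloor$. By Mertens' estimate, the left side of \eqref{eq:height} is at least
$$
\sum_{2d<p\le n}\lfloor n/p\rfloor\log p\ge n\log(n/d)-O(n).
$$
Hence $n/d=O(1)$. \qed

\section{Step 4: Bounding the number of exceptional points}\label{sec:count}

Fix $\sigma\in\Q$. The operators of $\Qbar(z)[\partial]$ which send $f^{(\sigma)}$ into $z^{-\sigma}\Qbar(z)$ form a left ideal. A generator $M\in\Qbar[z,\partial]$ is obtained from the minimal inhomogeneous equation of $z^\sigma f^{(\sigma)}$. Up to conjugation by $z^\sigma$, it is a right factor of an operator as in Theorem \ref{thm:AB}(a). So its solutions are holomorphic on the universal cover of $\C^*$ and have moderate growth at $0$, and it has a basis of formal solutions in $\mathcal F$. Some of the latter have $\lambda\ne0$, since otherwise the entire function $z^\sigma f^{(\sigma)}$ would have polynomial growth.

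Let $Z_n$ be the set of $\alpha\in\C^*$ such that $y^{(n)}(\alpha)=0$ for every solution $y$ of $M$ near $\alpha$. If $(\sigma+n,\alpha)$ is exceptional, Lemma \ref{lem:crit}(b) shows that $(1-(\alpha-z)\mathcal D)\partial^n$ is a left multiple of $M$. Hence
\begin{equation}\label{eq:Z}
(\sigma+n,\alpha)\in\Exc(f)\ \Longrightarrow\ \alpha\in Z_n .
\end{equation}

\begin{prop}\label{prop:count}
At least one of the following statements holds, and we can find one that does.
\begin{enumerate}
\item[(a)] Formula \eqref{eq:kummer} holds with computable parameters such that $1-b\in\sigma+\N$.
\item[(b)] For every $\epsilon>0$ we can compute $n_0$ such that $\#Z_n\le\epsilon n$ for all $n\ge n_0$.
\end{enumerate}
\end{prop}

The proof occupies the next three subsections.

\subsection{Derivatives of indeterminate order}
For $L=\sum_{j\ge0}\partial^jq_j(z\partial)$, with polynomials $q_j$, put $L^{[u]}=\sum_j\partial^jq_j(z\partial+u)$. Then $\partial^nL=L^{[n]}\partial^n$. For $i$ large, $\partial^iM$ has this form, so $\partial^iM=\partial^{j}L_0$, where $L_0$ has this form with $q_0\ne0$. Choose $n_1\ge j$ such that the roots of $q_0(X+n_1)$ have negative real parts, and put $L=L_0^{[n_1]}$. Then
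$$
L\partial^{n_1}=\partial^{\,n_1+i-j}M .
$$
The map $\partial$ is surjective on $\mathcal F$, and so is $M$, by variation of constants. Hence the solution space $S\subset\mathcal F$ of $L$ has dimension $\rho$, the order of $L$. Its elements are of the form $y^{(n_1)}$ with $My$ a polynomial. It contains
$$
W=\{y^{(n_1)}:\ y\in\mathcal F,\ My=0\},
$$
which is the solution space of a computable operator $M_1\in\Qbar(z)[\partial]$.

Both $S$ and $W$ are direct sums of their $(\lambda,\mu)$-components, and both are stable under the derivation $\ell=\partial/\partial\log z$. Write $S=S_0\oplus S_1$, where $S_0$ is the part with $\lambda=0$ and $S_1$ is the part with $\lambda\ne0$. Let $\mathcal A$ be the group of differential automorphisms of $\mathcal F$ generated by
$$
e^{\lambda z}\mapsto\psi(\lambda)e^{\lambda z}\ \ (\psi\in\operatorname{Hom}(\Qbar,\Qbar^*)),\qquad z^\mu\mapsto e^{2\pi i\mu}z^\mu,\qquad\log z\mapsto\log z+1 .
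$$
Polynomials have $\lambda=0$ and are fixed by $\mathcal A$. With $W_0=W\cap S_0$, it follows that
\begin{equation}\label{eq:structure}
W=W_0\oplus S_1,\qquad S_1\ne0,\qquad(\gamma-1)S_0\subset W_0\quad(\gamma\in\mathcal A).
\end{equation}

We call $\sigma$ \emph{degenerate} if $W_0=0$ and $\mathcal A$ acts on $S_1$ by scalars. Equivalently, $W\subset e^{\lambda z}z^\mu\Qbar((1/z))$ for some $\lambda\ne0$ and $\mu$. This can be read from the formal solutions of $M_1$.

Suppose that $\sigma$ is degenerate. The equation for $e^{-\lambda z}z^{-\mu}W$ is then regular singular at $\infty$, so these series converge. They extend holomorphically to $\C^*$ with moderate growth at $0$, hence are Laurent polynomials. After lowering $\mu$ by an integer, they are polynomials, say of degree less than $N$. Then $z^\mu(\partial-\lambda)^Nz^{-\mu}\partial^{n_1}$ is a left multiple of $M$. With $s=\sigma+n_1$, the function $(\partial-\lambda)^N(z^{-\mu}f^{(s)})$ thus lies in $z^{-s-\mu}\Qbar(z)$. Having no pole in $\C^*$, it is a finite sum of powers of $z$. Now $\partial$ acts on series $\sum u_kz^{k-s-\mu}/\Gamma(k+1-s-\mu)$ by shifting $(u_k)$. Therefore, for large $k$,
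$$
a_k=\lambda^kR(k)\frac{\Gamma(k+1-s)}{\Gamma(k+1-s-\mu)},\qquad\deg R<N .
$$
All of this is computable, so (a) holds.

From now on $\sigma$ is not degenerate, and we prove (b). The leading exponents of the components of elements of $S_0$ are roots of $q_0(X+n_1)$. So these elements are series in terms $z^{\mu-j}p(\log z)$, with $-1\le\mu<0$, $j\in\N$ and $p$ a polynomial. Let $u$ be an indeterminate, and write $(a)_j=a(a+1)\cdots(a+j-1)$. Define a linear map $\Phi$ on $S$, term by term, by
$$
\Phi(e^{\lambda z}w)=e^{\lambda z}\sum_{j\ge0}\binom uj\lambda^{-j}w^{(j)}\ \ (\lambda\ne0),\qquad
\Phi(z^{\mu-j}p)=z^{\mu-j-u}\,\frac{(u-\mu-\ell)_j}{(-\mu-\ell)_j}\,p .
$$
Here $w$ contains no exponential, and the quotient makes sense because $\ell$ is nilpotent and $-\mu>0$. Apart from the symbol $z^{-u}$, all coefficients of $\Phi(y)$ are polynomials in $u$. From $(a+j)_n=(a)_n(a+n)_j/(a)_j$ we get
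\begin{equation}\label{eq:spec}
\Phi|_{u=n}=\partial^n\circ\iota_n\qquad(n\in\N),
\end{equation}
where $\iota_n$ is $\lambda^{-n}$ on a component with $\lambda\ne0$, and $(-1)^n(-\mu-\ell)_n^{-1}$ on a component with $\lambda=0$. This is an automorphism of $S$ which preserves $W$. It follows that $L^{[u]}\Phi(y)=0$ for $y\in S$, since this holds for all $u\in\N$.

Let $\Bbbk$ be an algebraic closure of $\Qbar(u)$. As $\Phi|_{u=0}$ is the identity, $\Phi$ identifies $S_\Bbbk=S\otimes\Bbbk$ with the full solution space of $L^{[u]}$ in the universal Picard--Vessiot ring of $\Bbbk((1/z))$ \cite[\S3.2]{PS}. Let $\mathcal G\subset\mathrm{GL}(S_\Bbbk)$ be the Galois group of $L^{[u]}$ over $\Bbbk(z)$. It contains the image of $\mathcal A$, which commutes with $\Phi$ when we let it fix $z^{-u}$. The automorphisms $z^{-u}\mapsto\zeta z^{-u}$, $\zeta\in\Bbbk^*$, show that $\mathcal G$ also contains the torus $\chi$ which acts by $\zeta$ on $S_0$ and trivially on $S_1$.

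\subsection{A condition of codimension two}
Let $r=\dim W$.

\begin{lem}\label{lem:codim}
Let $\Omega\supset\Bbbk$ be algebraically closed, and let $\eta$ be a linear form on $S_\Omega$ which is injective on $S_\Bbbk$. In the closure of the orbit $\mathcal G(\Omega)W$ in the Grassmannian of $r$-planes, the locus $\mathcal Z=\{U:\eta(U)=0\}$ is empty or has codimension at least $2$.
\end{lem}

\begin{proof}
We may replace $\eta$ by $\eta\circ\gamma$ with $\gamma\in\mathcal G(\Bbbk)$, so it suffices to treat the closure $X$ of $\mathcal G^\circ W$. Under $\chi$, the Lie algebra of $\mathcal G$ splits as $\mathfrak n\oplus\mathfrak l\oplus\mathfrak n^-$. Here $\mathfrak n\subset\operatorname{Hom}(S_1,S_0)$, $\mathfrak n^-\subset\operatorname{Hom}(S_0,S_1)$, and $\mathfrak l$ is the Lie algebra of the connected centralizer $\mathcal L$ of $\chi$. The elements of $\mathfrak n$ and $\mathfrak n^-$ have square zero, so $1+\mathfrak n$ and $1+\mathfrak n^-$ lie in $\mathcal G^\circ$. The product $(1+\mathfrak n)\mathcal L(1+\mathfrak n^-)$ is dense in $\mathcal G^\circ$, and $1+\mathfrak n^-$ fixes $W$ by \eqref{eq:structure}. Hence the map
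$$
(\mathcal LW_0)\times\mathfrak n\longrightarrow X,\qquad(U_0,\phi)\longmapsto U_0\oplus(1+\phi)S_1,
$$
has dense image $X'$. The group $(1+\mathfrak n)\mathcal L$ acts transitively on its source, and the map is equivariant. So $X'$ is open and all fibres over $X'$ have the same dimension.

Each component of $X\setminus X'$ has a point over $\Bbbk$, and $\mathcal Z$ has none. Thus $\mathcal Z\cap(X\setminus X')$ has codimension at least $2$ in $X$. The preimage of $\mathcal Z\cap X'$ is defined by the two separate conditions
$$
\eta(U_0)=0,\qquad\eta\circ\phi=-\eta|_{S_1}.
$$
The second defines a proper, possibly empty, affine subspace of $\mathfrak n_\Omega$, since it fails at $\phi=0$. If $W_0\ne0$, the first fails at $U_0=W_0$, and we are done because $\mathcal LW_0$ is irreducible.

Suppose that $W_0=0$ and that the second condition defines a hyperplane. Then $\{\eta\circ\phi:\phi\in\mathfrak n_\Omega\}$ is the line spanned by $\eta|_{S_1}$. An element $\gamma\in\mathcal A$ commutes with $\chi$, so it normalizes $\mathfrak n$. It is trivial on $S_0$ by \eqref{eq:structure}, so $\phi\gamma=\gamma^{-1}\phi\gamma\in\mathfrak n_\Omega$ for $\phi\in\mathfrak n_\Omega$. Hence $\eta\circ\gamma=\kappa\eta$ on $S_1$ for some scalar $\kappa$. Being an eigenvalue of $\gamma$, it lies in $\Bbbk$. The injectivity of $\eta$ now gives $\gamma=\kappa$ on $S_1$. So $\sigma$ is degenerate, a contradiction.
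\end{proof}

\subsection{The auxiliary function}
Choose a basis $y_1,\dots,y_r$ of $W$, each element of which lies in one $(\lambda,\mu)$-component. For $I\subset\{0,\dots,\rho-1\}$ with $\#I=r$, consider the minor $\det(\partial^i\Phi(y_j))_{i\in I,\,j\le r}$. It contains no logarithm, because $\ell$ has trace zero on $W$. So these minors can be written
$$
e^{\Lambda z}z^{\nu-u\dim W_0}\,p_I,\qquad p_I\in\Qbar[u][[1/z]],
$$
with $\Lambda$ and $\nu$ independent of $I$. The vector $\mathbf p=(p_I)$ satisfies a linear differential system over $\mathbb F=\Qbar(u,z)$.

Put $u=n$. By \eqref{eq:spec}, the minors become, up to a common non-zero constant, the minors $\det(y_j^{(n+i)})$. Their ratios, and the logarithmic derivative of the Wronskian among them, are rational functions which depend only on $M_1$ and $n$. We may therefore compute them from a basis of analytic solutions of $M_1$ instead. The analytic minors are holomorphic on the universal cover of $\C^*$, and are $O(|z|^{-rn-c})$ in sectors at $0$, with $c$ computable and independent of $n$. Consequently:
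\begin{equation}\label{eq:poly}
\begin{gathered}
p_I|_{u=n}\text{ is a polynomial in }1/z\text{ of degree at most }rn+O(1),\\
\text{and it vanishes on }Z_{n+n_1}\text{ if }0\in I .
\end{gathered}
\end{equation}

In $\mathbb F[(X_I)]$, let $\mathfrak a$ be the ideal generated by the forms which vanish at $\mathbf p$. Let $\mathfrak c$ be generated by the $X_I$ with $0\in I$, and put $\mathfrak b=\mathfrak a+\mathfrak c$. Since the $p_I$ have coefficients in $\Qbar(u)$, the ideal $\mathfrak a$ also generates the homogeneous relations over $\Bbbk(z)$.

Let $\Omega$ be an algebraic closure of the Picard--Vessiot field of $L^{[u]}$. The map $y\mapsto(\partial^i\Phi(y))_{i<\rho}$ extends to an isomorphism $S_\Omega\to\Omega^\rho$, whose first coordinate $\eta$ is injective on $S_\Bbbk$. By the torsor theorem \cite[Theorem 1.28]{PS}, the $\Omega$-points of the Picard--Vessiot ring are the translates of the fundamental matrix by $\mathcal G(\Omega)$. So this isomorphism identifies the projective zero set of $\mathfrak a$ with the closure of $\mathcal G(\Omega)W$, and that of $\mathfrak b$ with $\mathcal Z$. By Lemma \ref{lem:codim}, the Hilbert functions satisfy
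$$
H_{\mathfrak b}(N)=O(N^{-2})\,H_{\mathfrak a}(N)\qquad(N\to\infty).
$$
Given $\epsilon>0$, put $J=\lceil2rN/\epsilon\rceil$ and take $N$ so large that $JH_{\mathfrak b}(N)<H_{\mathfrak a}(N)$.

The system for $\mathbf p$ defines a derivation $\delta$ of $\mathbb F[(X_I)]$ which preserves degrees and satisfies $(\delta F)(\mathbf p)=\partial(F(\mathbf p))$. By Leibniz' formula, the forms $F$ of degree $N$ with $F,\delta F,\dots,\delta^{j-1}F\in\mathfrak b$ make up an $\mathbb F$-vector space, on which $F\mapsto\delta^jF\bmod\mathfrak b$ is $\mathbb F$-linear. For $j=J$, this space thus has codimension at most $JH_{\mathfrak b}(N)$, and it is not contained in $\mathfrak a$. We obtain forms $F,F_0,\dots,F_{J-1}$ of degree $N$ such that
\begin{equation}\label{eq:cert}
F(\mathbf p)\ne0,\qquad\partial^j(F(\mathbf p))=F_j(\mathbf p),\qquad F_j\in\mathfrak c\qquad(0\le j<J).
\end{equation}
After multiplying $F$ by a high power of a common denominator, we may assume that all these forms have coefficients in $\Qbar[u,z]$.

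Some coefficient of the series $F(\mathbf p)$ is a non-zero polynomial in $u$. If $n$ is not one of its roots, \eqref{eq:poly} shows that $F(\mathbf p)|_{u=n}$ is a non-zero Laurent polynomial with at most $rNn+O(1)$ zeros in $\C^*$, counted with multiplicity. By \eqref{eq:poly} and \eqref{eq:cert}, it vanishes to order at least $J$ on $Z_{n+n_1}$. Hence
$$
\#Z_{n+n_1}\le\epsilon n/2+O(1).
$$

The constants are computable once forms satisfying \eqref{eq:cert} are known, and we find such forms by enumeration, over all $N$. Indeed, each condition in \eqref{eq:cert} can be tested. It concerns a Laurent series in $1/z$ over $\Qbar(u)$, with computable coefficients, which satisfies a computable linear differential equation. Such a series is zero if and only if its coefficients at the integer roots of the indicial equation are zero. This proves Proposition \ref{prop:count}. \qed

\subsection{End of the proof of Theorems \ref{thm:main} and \ref{thm:algo}}
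By \S\ref{sec:rat} we may assume that $g$ is not rational. Proposition \ref{prop:first} gives the pairs of the first kind. For each $\sigma\in\mathfrak S$ we apply Proposition \ref{prop:count}.

In case (a), $f$ is of Kummer type, and Lemma \ref{lem:kummer} describes the exceptional pairs for all but finitely many orders $\sigma+n$.

In case (b), let $(\sigma+n,\alpha)$ be of the second kind. By Lemma \ref{lem:crit} and \eqref{eq:Z}, all conjugates of $\alpha$ over $\K$ lie in $Z_n$. Proposition \ref{prop:degree} then gives $\#Z_n\ge c_0n/[\K:\Q]$. Taking $\epsilon<c_0/[\K:\Q]$, we conclude that $n<n_0$.

A finite computable set of orders remains, to which we apply Theorem \ref{thm:AR}. If case (a) never occurs, $\Exc(f)$ is finite, and Lemma \ref{lem:kummer} shows that $f$ is not of Kummer type. Both theorems follow. \qed

\section{Some remarks}

We first prove Corollary \ref{cor}. If $g$ is rational, $\Exc(f)$ is finite by \S\ref{sec:rat}. Otherwise the first assertion follows from Propositions \ref{prop:first} and \ref{prop:degree}, together with Theorem \ref{thm:AR}. For the second, run Section \ref{sec:count} with $\sigma=0$, taking for $M$ the minimal \emph{homogeneous} operator of $f$. If $f^{(n)}(\alpha)=0$ with $\alpha\in\Qbar^*$, Theorem \ref{thm:AB} gives $f^{(n)}=(\alpha-z)\mathcal Df^{(n)}$ for some $\mathcal D\in\Qbar[z,\partial]$. So $\alpha$ and its conjugates over $\K$ lie in $Z_n$. The degenerate case would make $f^{(n_1)}$ a polynomial multiple of $e^{\lambda z}$, which is excluded. Thus $\#Z_n=o(n)$, and Propositions \ref{prop:first} and \ref{prop:degree} bound $n$.

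The constants $C$ and $D$ were used only to make \eqref{eq:gal} effective. Step 2 and Theorem \ref{thm:AR} suffice to determine the exceptional pairs with $s\le s_0$, as claimed in the introduction. Admissible constants can usually be read from an explicit formula for $a_k$. We do not know how to compute $D$ from the differential equation alone, nor how to prove Theorem \ref{thm:algo} without it. We make no claim of practical efficiency for Steps 3 and 4.

\section{Examples}

$\bullet$ Let $f(z)=ze^z+z^3e^{3z}$, a member of the last family of examples in \cite{AR}. Here $g=(x-1)^{-2}+6(x-3)^{-4}$, and
$$
Q_1(s,\alpha)=s+\alpha,\qquad Q_3(s,-s)=\tfrac2{27}\,s(1-s)(1+4s).
$$
Hence $\Exc(f)=\{(1,-1),(-\frac14,\frac14)\}$. The first pair is the equality $f'(-1)=0$ noted in \cite{AR}. The second gives $f^{(-1/4)}(\frac14)=13/(12\sqrt2)$, that is,
$$
\sum_{k\ge0}\frac{k+k(k-1)(k-2)3^{k-3}}{1\cdot5\cdots(4k+1)}=\frac{13}{48}.
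$$

\medskip

$\bullet$ Let $f_1(z)=(e^z-1)/z$, which is of Kummer type, and $f_2(z)=(\sin z)/z$, which is not. In both cases $m=1$ and $A=0$, with $B=-1/(x-1)$ and $B=-x/(1+x^2)$ respectively. The first equation in \eqref{eq:vec} has a rational solution only for $s=n\in\N$. Then
$$
x^nP=(-1)^nn!\,\alpha^{-n-1}e_n(-\alpha x),\qquad e_n(X)=\sum_{k\le n}X^k/k!,
$$
and the second equation requires that $P$ vanish at the poles of $B$. So $\Exc(f_1)$ consists of the pairs $(n,\alpha)$ with $e_n(-\alpha)=0$. For $f_2$ we need $e_n(i\alpha)=e_n(-i\alpha)=0$. For $n\ge1$ the polynomial $e_n$ is irreducible over $\Q$ by a theorem of Schur (see \cite{Co}), and it is neither even nor odd. Hence $\Exc(f_2)$ is empty.

\medskip

$\bullet$ For $f=J_0$ we have $g=(1+x^2)^{-1/2}$, $A=-x^2/(1+x^2)$ and $\mathfrak S=\{0\}$. Equation \eqref{eq:vec} forces $P(\pm i)=0$ and allows no pole of $P$ in $\C^*$. So there is no pair of the first kind, and $J_0^{(s)}(\alpha)$ is transcendental for all $s\in\Q\setminus\N$ and $\alpha\in\Qbar^*$. Writing $x^nP=(1+x^2)Q$, we see that $(n,\alpha)$ is exceptional exactly when
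$$
(1+x^2)(Q'+\alpha Q)+xQ=x^n
$$
has a polynomial solution. For $n=4$ and $\alpha^2=3$ there is the solution $Q=(x^2-\alpha x+1)/\alpha$, which accounts for the zeros found in \cite{LM}. Pairs of the second kind thus occur for functions which are not of Kummer type, and the algorithm cannot stop after Step 2.

\end{document}
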